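\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\prof}{\mathsf{profit}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\one}{\mathbf{1}}

\title{Private Learning in Bilateral Trade without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broker who intermediates between a seller and a buyer wants to learn a profitable mechanism from past valuations while keeping them private. Di Gregorio, Fusco, Leonardi, and Schwiegelshohn proved that, for $\sigma$-smooth distributions, an $\alpha$-optimal mechanism can be learned with $\eps$-differential privacy, in polynomial time, from $\tilde O(1/(\sigma\eps\alpha^2))$ samples. Their analysis rests on a chaining argument and on moment bounds for the payment errors of grid approximations.

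We give a short proof of their theorem, with no loss in any parameter, that needs neither. We first write the profit as a combination of indicators of monotone sets. We then observe that a point lies in a monotone set exactly when a south-east ray from it crosses the boundary. Averaging over the direction of the ray splits the indicator into one term per boundary edge, and the second moment of each term is a harmonic sum. Uniform convergence over exponentially many mechanisms thus reduces to one maximal inequality over the edges of a grid.
\end{abstract}

\section{Introduction}

In bilateral trade, a broker decides whether a good passes from a seller to a buyer, and at which prices, knowing only what the two agents report \cite{MS83}. A profit-maximizing broker who does not know the distribution of the valuations can learn a truthful mechanism from samples \cite{DDFS25}. The learned mechanism is public, however, and may reveal the valuations on which it was trained.

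Di Gregorio, Fusco, Leonardi, and Schwiegelshohn \cite{DFLS26} study this task under differential privacy. They show that it is impossible for arbitrary distributions. Their main theorem states that it becomes possible, at a nearly optimal rate in the accuracy, once the density is bounded by $1/\sigma$. The algorithm is natural: it runs the exponential mechanism on the mechanisms whose allocation region is a union of grid tiles. Most of the effort goes into showing that all these mechanisms have their profit estimated well by the sample. This paper gives an elementary argument for that step, and with it a short proof of the whole theorem.

\subsection{Our Results}

Theorem 4 of \cite{DFLS26} provides a polynomial-time $\eps$-differentially private learner whose output is $\alpha$-optimal for profit with probability $1-\beta$, whenever the number of samples satisfies
\begin{equation}\label{eq:source}
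n\ \ge\ \frac{40^5\log^2(50/(\alpha\sigma))}{\alpha^2\sigma}+\frac{128\log(2/\beta)}{\alpha^2}+\frac{256\log(2/\beta)}{\alpha^2\sigma\eps}.
\end{equation}
We prove the following.
\begin{itemize}
\item The same conclusion holds under a slightly weaker condition than \eqref{eq:source}, explicit constants included (Theorem~\ref{thm:main}).
\item As a by-product, $O\big(\log^2(2/(\alpha\sigma))/(\alpha^2\sigma)+\log(2/\beta)/\alpha^2\big)$ samples estimate the profit of \emph{all} truthful mechanisms to within $\alpha$ (Theorem~\ref{thm:all}). This saves two logarithmic factors over Appendix B of \cite{DFLS26}.
\end{itemize}
We use two standard results without proof: Myerson's characterization of truthful mechanisms and McDiarmid's inequality. We do not revisit the impossibility results of \cite{DFLS26}, nor their bound for gain from trade, whose proof is already short.

\subsection{Technical Challenges}

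A grid with $m\approx 1/(\alpha\sigma)$ tiles per side contains a nearly optimal mechanism. It supports about $4^m$ mechanisms, so a direct union bound asks for order $1/\alpha^3$ samples. To reach $1/\alpha^2$, the proof in \cite{DFLS26} approximates each mechanism on a sequence of nested grids. It bounds the second and fourth moments of the change in profit between grids, passes to a Gaussian process by symmetrization, conditions on an event that controls the empirical variances, and sums over the scales. We replace all of this with two identities.

\paragraph{Profit Reduces to Counting.} A small change of the allocation region can change a payment by a lot, which is why moment bounds were needed. We never estimate such changes. The profit equals the indicator of the allocation region minus two averages of indicators of other monotone sets (Lemma~\ref{lem:layers}). It therefore suffices to control the fraction of samples in each monotone set.

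\paragraph{Counting Reduces to Single Edges.} A monotone union of tiles has at most $2m$ boundary edges, out of $2m^2$ possible ones. To count the samples inside it, charge each sample to the edge through which a ray from the sample leaves the set. If all rays point south, an edge may be charged by a whole column. The second moment of its charge is then about $1/(\sigma m)$, which leads to $1/\alpha^3$ again.

Instead, we spread the rays over all directions between south and east. A sample at distance $d$ from an edge now charges it at most $1/(d+1)$, and there are at most $d+1$ such tiles. The second moment drops to $O(\log m/(\sigma m^2))$ (Lemma~\ref{lem:rays}). This is small enough to bound the error edge by edge and add up.

\subsection{Related Works}

\paragraph{Learning in Bilateral Trade.} The closest work is \cite{DFLS26}, and we keep its algorithm. We also follow it in approximating regions from the inside, in using McDiarmid's inequality for the confidence term, and in sampling lattice paths with the technique of Takimoto and Warmuth \cite{TW03}. Grid mechanisms appear earlier in the joint ads problem \cite{ABDF24}. Without privacy, nearly optimal rates for profit are known for i.i.d.\ valuations \cite{DDFS25} and against a smooth adversary \cite{DDFS26}. Both results use a form of chaining.

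\paragraph{Discrepancy of Monotone Sets.} For uniform samples in the square, the largest estimation error over monotone sets has order $(\log n)^{3/4}/\sqrt n$. This comes from the literature on up-right and grid matching \cite{Shor86,RT88,LS89}; see \cite{COPW26} for recent progress on the latter. We need, and prove, only the weaker rate $\log n/\sqrt n$, which we do not claim as new.

\paragraph{Flows on Grids.} Our edge-by-edge estimate has the same shape as the analysis of total variation denoising by H\"utter and Rigollet \cite{HR16}. They bound the correlation of Gaussian noise with a function by its total variation times a maximum over edges. Their edge weights come from the pseudo-inverse of the incidence matrix and are estimated spectrally. For monotone sets, explicit nonnegative weights suffice. We obtain them by averaging a random path that is uniform on each diagonal, a classical way to build flows of small energy in proofs of P\'olya's theorem \cite{LevP10,LP16}. Our contribution is to combine this device with Lemma~\ref{lem:layers}, which removes chaining from the learning problem.

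\section{Preliminaries}

We work in the model of \cite{DFLS26}. A valuation is a point $v=(x,y)\in[0,1]^2$, where $x$ is the seller's value and $y$ is the buyer's. A mechanism $M$ has a closed allocation region $A\subseteq[0,1]^2$. If $v\in A$, the trade happens, the seller receives $p(v)\in[0,1]$, and the buyer pays $q(v)\in[0,1]$. Outside $A$ both payments are zero. The broker earns $\prof(M,v)=q(v)-p(v)\in[-1,1]$. We write $\M$ for the class of dominant-strategy incentive compatible (DSIC) and individually rational mechanisms. Logarithms are natural.

\subsection{Characterization of DSIC Mechanisms}

A set $A\subseteq[0,1]^2$ is \emph{monotone} if, together with $(x,y)$, it contains every point $(x',y')$ of the square with $x'\le x$ and $y'\ge y$. In other words, moving west or north never leaves $A$.

\begin{proposition}[\cite{Mye81}; see \cite{DDFS25} for this formulation]\label{prop:myerson}
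A mechanism belongs to $\M$ if and only if its allocation region $A$ is monotone and, for all $(x,y)\in A$,
\[
p(x,y)=\max\{t:(t,y)\in A\},\qquad q(x,y)=\min\{t:(x,t)\in A\}.
\]
\end{proposition}

Each closed monotone set, including the empty one, thus defines a mechanism in $\M$.

\subsection{The Learning Task}

The learner receives a sample $S=(v_1,\dots,v_n)$ drawn i.i.d.\ from an unknown distribution $\cD$. It knows a parameter $\sigma\in(0,1]$ for which $\cD$ is \emph{$\sigma$-smooth}, meaning that every Borel set has probability at most its area divided by $\sigma$. Let
\[
\prof(M,\cD)=\E_{v\sim\cD}[\prof(M,v)],\qquad \prof(M,S)=\frac1n\sum_{k=1}^n\prof(M,v_k).
\]

\begin{definition}
A learner $\cA$ with outputs in $\M$ is $(\alpha,\beta)$-optimal if
$\prof(\cA(S),\cD)\ge\sup_{M\in\M}\prof(M,\cD)-\alpha$
with probability at least $1-\beta$ over $S$ and the randomness of $\cA$.
\end{definition}

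For a bounded Borel function $f$, we denote its estimation error by
\[
\err(f)=\frac1n\sum_{k=1}^n f(v_k)-\E_{v\sim\cD}[f(v)].
\]
This quantity is linear in $f$. We shorten $\err(\one_A)$ to $\err(A)$.

\subsection{Differential Privacy}

\begin{definition}[\cite{DMNS06}]
A learner $\cA$ with finitely many outputs is $\eps$-differentially private if $\Pb(\cA(S)=M)\le e^{\eps}\,\Pb(\cA(S')=M)$ for every output $M$ and all datasets $S,S'$ that differ in one point.
\end{definition}

Given a finite family $\mathcal Y\subseteq\M$, the \emph{exponential mechanism} outputs $M\in\mathcal Y$ with probability proportional to the weight $\exp(\eps n\,\prof(M,S)/4)$.

\begin{proposition}[\cite{MT07}]\label{prop:exp}
The exponential mechanism is $\eps$-differentially private. On every dataset $S$, with probability at least $1-\delta$, its output $\hat M$ satisfies
\[
\prof(\hat M,S)\ge\max_{M\in\mathcal Y}\prof(M,S)-\gamma,\qquad\text{where }\gamma=\frac{4\log(|\mathcal Y|/\delta)}{\eps n}.
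\]
\end{proposition}
\begin{proof}
Replacing one point changes each weight, and hence their sum, by a factor of at most $e^{\eps/2}$. This gives privacy. A mechanism that violates the inequality has at most $e^{-\eps n\gamma/4}=\delta/|\mathcal Y|$ times the largest weight, so such mechanisms have total probability at most $\delta$.
\end{proof}

\section{Profit Maximization}

Section~\ref{sec:grid} restricts the problem to a grid. Section~\ref{sec:uc} proves uniform convergence there and contains the new argument. Section~\ref{sec:alg} deduces the main theorem.

\subsection{The Staircase Mechanisms}\label{sec:grid}

Fix an integer $m\ge2$. Partition the square into the \emph{tiles}
\[
T_{i,j}=\Big(\frac{i-1}m,\frac im\Big]\times\Big[\frac{j-1}m,\frac jm\Big),\qquad 1\le i,j\le m,
\]
where the first column also includes $x=0$ and the top row also includes $y=1$. By smoothness, each tile has probability at most $1/(\sigma m^2)$.

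A \emph{staircase} is a monotone union of tiles. A point in the closure of $T_{i,j}$ lies in some $T_{i',j'}$ with $i'\le i$ and $j'\ge j$, so staircases are closed. They therefore define a family of mechanisms $\M_m\subseteq\M$.

A staircase consists of the tiles $T_{i,j}$ with $j>h_i$, for some integers $0\le h_1\le\dots\le h_m\le m$. We identify it with the up-right lattice path from $(0,0)$ to $(m,m)$ that crosses column $i$ at height $h_i$. In particular, $|\M_m|=\binom{2m}{m}\le4^m$.

\begin{lemma}\label{lem:grid}
Let $A$ be a monotone set. Let $A^-$ be the union of the tiles contained in $A$, and $A^+$ the union of the tiles that meet $A$. Both are staircases, and $\Pb_{v\sim\cD}(v\in A^+\setminus A^-)\le2/(\sigma m)$. Consequently,
\[
\sup_{M\in\M}\prof(M,\cD)\le\max_{M\in\M_m}\prof(M,\cD)+\frac2{\sigma m}.
\]
\end{lemma}
\begin{proof}
Being contained in $A$ and meeting $A$ both pass from a tile to its west and north neighbors, so $A^-$ and $A^+$ are staircases. If $T_{i,j}$ meets $A$, then all tiles $T_{i-k,j+k}$ with $k\ge1$ lie inside $A$. Hence $A^+\setminus A^-$ has at most one tile for each value of $i+j$. These fewer than $2m$ tiles have total probability at most $2/(\sigma m)$.

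Now let $A$ be the region of some $M\in\M$, and replace it with $A^-$. On $A^-$, the buyer pays no less and the seller receives no more, by Proposition~\ref{prop:myerson}. On $A\setminus A^-$, the profit falls by at most $1$. Elsewhere it stays zero.
\end{proof}

\subsection{Uniform Convergence}\label{sec:uc}

The quantity that we control is the largest counting error over staircases,
\[
\Delta=\max_{A\text{ staircase}}|\err(A)|.
\]
It also bounds the error in profit, because each payment is an integral of the allocation rule.

\begin{lemma}\label{lem:layers}
Let $M\in\M$ have region $A$. For $t\in[0,1]$, the sets
\[
B_t=\{(x,y)\in A:(x,t)\in A\},\qquad C_t=\{(x,y)\in A:(t,y)\in A\}
\]
are closed and monotone, and
\begin{equation}\label{eq:layers}
\prof(M,\cdot)=\one_A-\int_0^1\one_{B_t}\,dt-\int_0^1\one_{C_t}\,dt.
\end{equation}
If $M\in\M_m$, then $|\prof(M,S)-\prof(M,\cD)|\le3\Delta$.
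\end{lemma}
\begin{proof}
The two sets inherit closedness and monotonicity from $A$. Outside $A$, both sides of \eqref{eq:layers} vanish. A point $v\in A$ belongs to $B_t$ exactly when $t\ge q(v)$, and to $C_t$ exactly when $t\le p(v)$. The right-hand side at $v$ is thus $1-(1-q(v))-p(v)=q(v)-p(v)$.

If $A$ is a staircase, whether $(x,t)\in A$ depends only on the column of $x$, and whether $(t,y)\in A$ depends only on the row of $y$. So $B_t$ and $C_t$ are staircases too. Applying $\err$ to \eqref{eq:layers} gives three terms, each of absolute value at most $\Delta$.
\end{proof}

An \emph{edge} is the east side or the south side of a tile, so there are $2m^2$ edges. For a staircase $A$, let $\partial A$ be the set of edges through which an east or south step leads from a tile of $A$ to the outside of $A$. Steps out of the square count as well. The set $\partial A$ has at most one east side per row and one south side per column, so $|\partial A|\le2m$.

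\begin{lemma}\label{lem:rays}
There are functions $g_e:[0,1]^2\to[0,1]$, one for each edge $e$, such that:
\begin{enumerate}
\item[(i)] $\one_A=\sum_{e\in\partial A}g_e$ for every staircase $A$;
\item[(ii)] $\E_{v\sim\cD}[g_e(v)^2]\le\dfrac{2\log(2m)}{\sigma m^2}$ for every edge $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw a direction $\theta$ uniformly from $[0,1)$, and put $a_d=\lfloor\theta(d+1)\rfloor$ for $d\ge0$. Then $a_0=0$, each increment $a_{d+1}-a_d$ is $0$ or $1$, and $a_d$ is uniform on $\{0,\dots,d\}$. The \emph{ray} from $v$ is the walk that starts at the tile of $v$ and, in its first $d$ steps, moves $a_d$ times east and $d-a_d$ times south. It stops upon leaving the square. Define
\[
g_e(v)=\Pb_\theta(\text{the ray from $v$ crosses $e$}).
\]

(i) Since $A$ is monotone, a walk that moves east and south cannot enter $A$ from outside. A ray that starts outside $A$ therefore crosses no edge of $\partial A$. A ray that starts inside $A$ eventually leaves it, and so crosses exactly one. Take the expectation over $\theta$.

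(ii) Let $e$ be the east or south side of $T_{i,j}$. To cross $e$, the ray must visit $T_{i,j}$. It must then start in a tile $T_{i-a,j+b}$ with $a,b\ge0$, and it must have $a_d=a$ for $d=a+b$. Hence $g_e\le1/(d+1)$ on such a tile, and $g_e=0$ on all other tiles. Each $d\in\{0,\dots,2m-2\}$ corresponds to at most $d+1$ tiles, so
\[
\E_{v\sim\cD}[g_e(v)^2]\le\frac1{\sigma m^2}\sum_{d=0}^{2m-2}\frac{d+1}{(d+1)^2}\le\frac{1+\log(2m)}{\sigma m^2}\le\frac{2\log(2m)}{\sigma m^2}.\qedhere
\]
\end{proof}

The functions $g_e$ do not depend on $A$. Estimating these $2m^2$ functions is therefore enough to estimate every staircase.

\begin{theorem}\label{thm:uc}
Let $\cD$ be $\sigma$-smooth, $n\ge\sigma m^2$, and $\delta\in(0,1)$. With probability at least $1-\delta$,
\[
\Delta\le\frac{8\log(2m)}{\sqrt{\sigma n}}+\sqrt{\frac{\log(1/\delta)}{2n}}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rays}(i), $\Delta\le2m\max_e|\err(g_e)|$. Put $L=\log(4m^2)=2\log(2m)$. We apply the maximal inequality of Proposition~\ref{prop:max} to the $2m^2$ functions $g_e$, with $V=L/(\sigma m^2)$ from Lemma~\ref{lem:rays}(ii) and $\lambda=m\sqrt{\sigma/n}\le1$. This gives
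\[
\E[\Delta]\le2m\Big(\frac L{\lambda n}+\frac{\lambda L}{\sigma m^2}\Big)=\frac{4L}{\sqrt{\sigma n}}=\frac{8\log(2m)}{\sqrt{\sigma n}}.
\]
Replacing one sample changes $\Delta$ by at most $1/n$, so McDiarmid's inequality (Proposition~\ref{prop:mcd}) completes the proof.
\end{proof}

\subsection{An Efficient, Private, and Nearly Optimal Algorithm}\label{sec:alg}

We first check that the exponential mechanism can be run on $\M_m$. Running times count operations on real numbers, including rounding, exponentials, and biased coin flips, as is implicit in \cite{DFLS26}. The sampler is theirs. With half-open tiles it is exact on every dataset, including those with points on grid lines.

\begin{lemma}\label{lem:sample}
The exponential mechanism on $\M_m$ can be run with $O(n+m^2)$ operations.
\end{lemma}
\begin{proof}
Let $N_{i,j}$ be the number of samples in $T_{i,j}$. Assign a value to each step of a lattice path:
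\[
c\big((i-1,j),(i,j)\big)=\frac jm\sum_{j'>j}N_{i,j'},\qquad
c\big((i,j-1),(i,j)\big)=-\frac im\sum_{i'\le i}N_{i',j}.
\]
Consider the path of a mechanism $M\in\M_m$. The value of a horizontal step is the total paid by the buyers in its column. The value of a vertical step is minus the total received by the sellers in its row. The values along the path thus add up to $n\,\prof(M,S)$.

Set $W(m,m)=1$, and compute backwards $W(u)=\sum_{u'}e^{\eps c(u,u')/4}\,W(u')$, where $u'$ ranges over the at most two successors of $u$. Then walk from $(0,0)$ to $(m,m)$, moving from $u$ to $u'$ with probability $e^{\eps c(u,u')/4}\,W(u')/W(u)$. The product of these probabilities telescopes, so the path of $M$ is drawn with probability $\exp(\eps n\,\prof(M,S)/4)/W(0,0)$, as required. The counts, their partial sums, and $W$ take $O(n+m^2)$ operations.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha,\beta\in(0,1)$, $\eps>0$, $\sigma\in(0,1]$, and $m=\lceil6/(\alpha\sigma)\rceil$. The exponential mechanism on $\M_m$ is $\eps$-differentially private and runs with $O(n+1/(\alpha\sigma)^2)$ operations. It is $(\alpha,\beta)$-optimal for profit on every $\sigma$-smooth distribution, provided that
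\begin{equation}\label{eq:ours}
n\ \ge\ \frac{40^4\log^2(14/(\alpha\sigma))}{\alpha^2\sigma}+\frac{128\log(2/\beta)}{\alpha^2}+\frac{16}{\alpha\eps}\Big(\frac{10}{\alpha\sigma}+\log\frac2\beta\Big).
\end{equation}
\end{theorem}
\begin{proof}
Privacy and running time are Proposition~\ref{prop:exp} and Lemma~\ref{lem:sample}. For optimality, note that $m\le7/(\alpha\sigma)$, so \eqref{eq:ours} gives $n\ge\sigma m^2$. The conclusions of Theorem~\ref{thm:uc} and Proposition~\ref{prop:exp}, each with $\delta=\beta/2$, hold together with probability at least $1-\beta$. On this event, the output $\hat M$ satisfies
\begin{align*}
\sup_{M\in\M}\prof(M,\cD)
&\le\max_{M\in\M_m}\prof(M,S)+3\Delta+\frac2{\sigma m}&&\text{(Lemmas~\ref{lem:grid} and~\ref{lem:layers})}\\
&\le\prof(\hat M,S)+\gamma+3\Delta+\frac2{\sigma m}&&\text{(Proposition~\ref{prop:exp})}\\
&\le\prof(\hat M,\cD)+\gamma+6\Delta+\frac2{\sigma m}&&\text{(Lemma~\ref{lem:layers}).}
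\end{align*}
The choice of $m$ gives $2/(\sigma m)\le\alpha/3$. The first two terms of \eqref{eq:ours} give
\[
6\Delta\le\frac{48\log(2m)}{\sqrt{\sigma n}}+6\sqrt{\frac{\log(2/\beta)}{2n}}\le\frac{48\alpha}{1600}+\frac{6\alpha}{16}\le\frac{5\alpha}{12}.
\]
Since $\log|\M_m|\le m\log4\le10/(\alpha\sigma)$, the last term of \eqref{eq:ours} gives $\gamma\le\alpha/4$. These three bounds add up to $\alpha$.
\end{proof}

Condition \eqref{eq:source} implies \eqref{eq:ours} term by term. For the last term, use $\log(2/\beta)\ge\log2$ and $160/\log2+16<256$. The remaining case $\alpha\ge1$ is trivial, because the mechanism that never trades is then $\alpha$-optimal. Theorem~\ref{thm:main} therefore contains Theorem 4 of \cite{DFLS26} in full.

\appendix

\section{Concentration Bounds}

The first bound is a standard maximal inequality, which we prove to fix the constants.

\begin{proposition}\label{prop:max}
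Let $G$ be a finite set of Borel functions $g:[0,1]^2\to[0,1]$, each with $\E_{v\sim\cD}[g(v)^2]\le V$. For every $\lambda\in(0,1]$,
\[
\E\Big[\max_{g\in G}|\err(g)|\Big]\le\frac{\log(2|G|)}{\lambda n}+\lambda V.
\]
\end{proposition}
\begin{proof}
The variable $X=g(v)-\E[g(v)]$ has mean zero, $|X|\le1$, and $\E[X^2]\le V$. Since $e^z\le1+z+z^2$ on $[-1,1]$, we have $\E[e^{\pm\lambda X}]\le e^{\lambda^2V}$. By Jensen's inequality and independence,
\[
\exp\Big(\lambda n\,\E\big[\max_{g\in G}|\err(g)|\big]\Big)\le\sum_{g\in G}\E\big[e^{\lambda n\,\err(g)}+e^{-\lambda n\,\err(g)}\big]\le2|G|\,e^{n\lambda^2V}.
\]
Take logarithms and divide by $\lambda n$.
\end{proof}

\begin{proposition}[McDiarmid's inequality \cite{McD89}]\label{prop:mcd}
Let $F$ be a function of $n$ independent random variables that changes by at most $1/n$ when one of them is replaced. Then $\Pb(F>\E[F]+s)\le e^{-2ns^2}$ for every $s>0$.
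\end{proposition}

\section{Uniform Convergence over All Mechanisms}

The same lemmas give the by-product announced in the introduction. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:all}
Let $\cD$ be $\sigma$-smooth, $n\ge4$, and $\beta\in(0,1)$. With probability at least $1-\beta$, every $M\in\M$ satisfies
\[
|\prof(M,S)-\prof(M,\cD)|\le\frac{12\log(4n/\sigma)+12}{\sqrt{\sigma n}}+3\sqrt{\frac{\log(1/\beta)}{2n}}.
\]
\end{theorem}
\begin{proof}
Take $m=\lfloor\sqrt{n/\sigma}\rfloor$, so that $m\ge2$, $n\ge\sigma m^2$, and $2/(\sigma m)\le4/\sqrt{\sigma n}$. For a closed monotone set $A$, the inclusions $A^-\subseteq A\subseteq A^+$ and Lemma~\ref{lem:grid} give
\[
\err(A^-)-\frac2{\sigma m}\le\err(A)\le\err(A^+)+\frac2{\sigma m}.
\]
Hence $|\err(A)|\le\Delta+4/\sqrt{\sigma n}$. By \eqref{eq:layers}, the error in the profit of any $M\in\M$ is at most three times this bound. Apply Theorem~\ref{thm:uc} with $\delta=\beta$, and use $8\log(2m)\le4\log(4n/\sigma)$.
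\end{proof}

\end{document}
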